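\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the converse theorem for $\SO_{2l}$]{A short proof of the local converse theorem for quasi-split even special orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local converse theorem for quasi-split non-split $\SO_{2l}$ using the Bessel function on the open Bruhat cell alone. For supercuspidal representations, the proof works in every characteristic other than $2$ and needs only the twists by $\GL_l$.
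\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of characteristic different from $2$. A local converse theorem recovers a generic representation $\pi$ of a reductive group over $F$ from its gamma factors $\gamma(s,\pi\times\tau,\psi)$, where $\tau$ runs over generic representations of general linear groups. For $\GL_l$ such a theorem is due to Henniart (\cite{Hen93}), and the range of twists predicted by Jacquet was reached by Chai (\cite{Cha19}) and by Jacquet and Liu (\cite{JL18}). Results for classical groups include $\SO_{2l+1}$ (\cite{JS03,Jo22}), $\mathrm{Sp}_{2l}$ (\cite{Zha18,Jo22}) and split $\SO_{2l}$ (\cite{HL23,HKK25}).

Three proofs are available for quasi-split non-split $\SO_{2l}$. Hazeltine (\cite{Haz25}) works through the Bruhat cells inductively with the twists by $\GL_1,\dots,\GL_l$, using Howe vectors (\cite{Bar95}) and the partial Bessel functions of Cogdell, Shahidi and Tsai (\cite{CST17}). Haan, Kim and Kwon (\cite{HKK25}) reduce to the converse theorem for $\mathrm{Sp}_{2l}$ by the theta correspondence. In characteristic $0$ one can also appeal to Arthur's classification (\cite{Art13}). We give a short proof that uses none of these tools. Below, $c$ denotes the outer automorphism.

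\begin{thm}[Supercuspidal case]\label{main}
Let $l\geq1$, and let $\pi,\pi'$ be irreducible $\psi$-generic supercuspidal representations of quasi-split non-split $\SO_{2l}(F)$. If
\[
\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)
\]
for every irreducible generic representation $\tau$ of $\GL_l(F)$, then $\pi\cong\pi'$ or $\pi\cong\pi'^c$.
\end{thm}

This contains \cite[Theorem 1.2]{Haz25}, which also assumes the equality for all $\GL_n$ with $n<l$ and the equality of central characters. The argument of Jiang and Soudry (\cite[\S3.2]{JS03}) then yields \cite[Theorem 1.3]{Haz25}, which we restate. We write out this deduction in \S\ref{generic section}.

\begin{thm}[Generic case]\label{generic}
Suppose that $F$ has characteristic $0$. Let $\pi,\pi'$ be irreducible $\psi$-generic representations of quasi-split non-split $\SO_{2l}(F)$ with equal central characters. If $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$ for every $n\leq l$ and every irreducible generic representation $\tau$ of $\GL_n(F)$, then $\pi\cong\pi'$ or $\pi\cong\pi'^c$.
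\end{thm}

The proof of Theorem \ref{main} has two steps. First, we let the section in the $\GL_l$ functional equation shrink to a point. The intertwined section becomes a Whittaker function of $\tau$ evaluated on a corner block of the matrix, and varying $\tau$ determines the sum of the Bessel functions of $\pi$ and $\pi^c$ on the open cell (Theorem \ref{bessel identity}). Second, a nonzero Bessel distribution cannot be supported on the smaller cells (Proposition \ref{support}). If it were, it would not annihilate certain characters of small congruence subgroups, and an intertwining argument shows that these characters do not occur in the representation. Thus nothing has to be computed on the smaller cells.

Several ideas come from earlier work. Comparing Whittaker functions with the same mirabolic restriction is the method used for $\GL_l$ (\cite{JPSS79,Hen93}). Gamma factors are related to Bessel functions in \cite{Sou84,Cha19}. Sections of small support, and the two-to-one map on the torus that brings in $\pi^c$, appear in \cite{HL23,Haz25}. In characteristic $0$, Proposition \ref{support} is a case of a theorem of Aizenbud, Gourevitch and Kemarsky (\cite{AGK15}; see also \cite[Appendix A]{LM17}). We prove it by an elementary version of their wave front set argument, which also works in positive characteristic. Lemma \ref{no vector} is a simple instance of Howe's principle that deep $K$-types are nearly nilpotent (\cite{How77}). What is new here is the use of the support property to eliminate the lower twists and the partial Bessel functions.

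The paper is arranged as follows. We fix notation and state the standard facts we need in \S\ref{groups} and \S\ref{zeta}. The support property is proved in \S\ref{bessel}, the intertwined sections are computed in \S\ref{sections}, and both theorems are proved in \S\ref{proof}.

\section{The groups and representations}\label{groups}

Our conventions are those of \cite{Haz25}. Let $\mathfrak{o}\supset\p=\varpi\mathfrak{o}$ be the ring of integers of $F$ and its maximal ideal. Fix a character $\psi$ of $F$ of conductor $\mathfrak{o}$ and a non-square $\rho\in F^\times$. Give $F^{2l}$ the symmetric form whose nonzero values on the standard basis are
\[
(e_i,e_{2l+1-i})=1\quad(i\neq l,l+1),\qquad (e_l,e_l)=1,\qquad (e_{l+1},e_{l+1})=-\rho .
\]
Let $G=\SO_{2l}$ be its special orthogonal group, and let $U$ and $\ol U$ be the upper and lower unitriangular subgroups of $G$. The Borel subgroup is $B=TU$, where $T$ consists of the elements
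\begin{equation}\label{torus}
t=\diag\Big(t_1,\dots,t_{l-1},\begin{pmatrix}a&b\rho\\ b&a\end{pmatrix},t_{l-1}\inv,\dots,t_1\inv\Big),\qquad a^2-\rho b^2=1 .
\end{equation}
The middle block ranges over the compact group $\SO_2$. Let $U_l\subset\GL_l$ be the upper unitriangular subgroup. The generic characters are
\[
\psi(u)=\psi\Big(\sum_{i\leq l-2}u_{i,i+1}+\tfrac12u_{l-1,l+1}\Big)\ \text{ on }U,\qquad
\psi(u)=\psi\Big(\sum_{i\leq l-1}u_{i,i+1}\Big)\ \text{ on }U_l .
\]
For $l=1$ both groups are trivial. We write $\W(\pi,\psi)$ for the Whittaker model of $\pi$.

The automorphism $c$ is conjugation by $\diag(I_{l-1},1,-1,I_{l-1})$. It is more convenient to use $\theta=\diag(I_{l-1},-1,1,I_{l-1})$, which differs from this matrix by an element of $T$. Conjugation by $\theta$ preserves $U$ and $\psi$. Hence $W\mapsto W^\theta$, where $W^\theta(g)=W(\theta g\theta)$, maps $\W(\pi,\psi)$ onto $\W(\pi^c,\psi)$.

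Adjoin a vector $e_0$ orthogonal to $F^{2l}$ with $(e_0,e_0)=\rho$. Let $H=\SO_{2l+1}\supset G$ be the special orthogonal group of the larger space. Put $x_i=e_i$ for $i<l$ and $x_l=\frac12(e_0+e_{l+1})$. We write elements of $H$ in the basis
\[
x_1,\dots,x_l,\ e_l,\ \rho\inv(e_0-e_{l+1}),\ e_{l+2},\dots,e_{2l}.
\]
Its Gram matrix is $J_{2l+1}$, where $J_n$ denotes the antidiagonal matrix of ones. This is the embedding used in \cite{Haz25}. Let $Q\subset H$ be the parabolic subgroup stabilizing $\langle x_1,\dots,x_l\rangle$, and let $\lambda:Q\to\GL_l$ be the action on this subspace. Let $V$ and $\ol V$ be the unipotent radicals of $Q$ and of its opposite. The modulus character of $Q$ is $|\det\lambda|^l$.

Put $R=G\cap Q$. It consists of the $g\in G$ that preserve $\langle e_1,\dots,e_{l-1}\rangle$ and fix $e_{l+1}$ modulo this subspace. Thus $R\cdot\SO_2$ is a parabolic subgroup of $G$, and $R\bs G$ is compact. The map $\lambda$ sends $R$ onto the mirabolic subgroup $P_l$ of matrices with last row $(0,\dots,0,1)$. The preimage of $U_l$ in $R$ is $U$, and $\psi(\lambda(u))=\psi(u)$ for $u\in U$.

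We use four standard facts about Whittaker functions. Here $\tau$ denotes an irreducible generic representation of $\GL_l$.
\begin{enumerate}
\item[(W1)] The Whittaker functions of a supercuspidal representation of $G$ have compact support modulo $U$ (\cite[\S6]{CS80}).
\item[(W2)] Every nonzero $P_l$-submodule of $\mathrm{Ind}_{U_l}^{P_l}\psi$ contains the compactly induced module $\mathrm{ind}_{U_l}^{P_l}\psi$ (\cite{GK75}, \cite[\S5]{BZ76}).
\item[(W3)] For $\xi\in\W(\tau,\psi\inv)$ there is a real $\kappa$ such that $|\det a|^\kappa\xi(a)$ is bounded on the invertible elements of each bounded subset of $\Mat_l(F)$ (the gauge estimate, \cite[\S2]{JPSS79}).
\item[(W4)] If $\phi\in\mathrm{ind}_{U_l}^{\GL_l}\psi$ satisfies $\int_{U_l\bs\GL_l}\phi\,\xi=0$ for all $\tau$ and all $\xi\in\W(\tau,\psi\inv)$, then $\phi=0$ (\cite[Lemme 3.2]{JPSS81}).
\end{enumerate}

\begin{lemma}\label{restriction}
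For irreducible $\psi$-generic representations $\pi,\pi'$ of $G$, there are $W\in\W(\pi,\psi)$ and $W'\in\W(\pi',\psi)$ with $W|_R=W'|_R$ and $W(1)=1$.
\end{lemma}

\begin{proof}
The kernel of $\lambda|_R$ is a subgroup of $U$ on which $\psi$ is trivial. So the restrictions to $R$ of either Whittaker model form a nonzero submodule of $\mathrm{Ind}_{U_l}^{P_l}\psi$. By (W2), both submodules contain $\mathrm{ind}_{U_l}^{P_l}\psi$.
\end{proof}

\begin{lemma}\label{density}
Let $\xi$ be a locally constant function on $\GL_l$ with $\xi(ua)=\psi\inv(u)\xi(a)$ for $u\in U_l$. On any compact set, $\xi$ agrees with a finite sum of functions taken from the spaces $\W(\tau,\psi\inv)$.
\end{lemma}

\begin{proof}
Enlarge the set to a compact open set $C$. Choose a compact open subgroup $K$ such that $CK=C$ and $\xi|_C$ is right $K$-invariant. The left $(U_l,\psi\inv)$-equivariant, right $K$-invariant functions on $U_lC$ form a finite-dimensional space. Every linear form on it is integration against a $K$-invariant $\phi\in\mathrm{ind}_{U_l}^{\GL_l}\psi$ supported in $U_lC$. If the form kills all $K$-invariant Whittaker functions, then $\phi$ is orthogonal to all Whittaker functions, and $\phi=0$ by (W4). Hence the restrictions of the $K$-invariant Whittaker functions span the space.
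\end{proof}

\section{Zeta integrals and the gamma factor}\label{zeta}

We need only the $\GL_l$ integral of \cite{Kap13}. Realize the normalized induced representation $I(\tau,s)=\mathrm{Ind}_Q^H(\tau|\det|^{s-1/2})$ on the functions $f$ on $H\times\GL_l$ that are smooth in the first variable and satisfy
\[
f(h,\cdot)\in\W(\tau,\psi\inv),\qquad f(qh,a)=|\det\lambda(q)|^{s+\frac{l-1}2}f(h,a\lambda(q))\quad(q\in Q).
\]
Put $a^*=J_l\,{}^ta\inv J_l$ and $d=\diag(-1,1,\dots,(-1)^l)$. For $\mathrm{Re}(s)$ large, the standard intertwining operator is the convergent integral
\[
Mf(h,a)=\int_Vf(w_Hvh,da^*)\,dv,\qquad w_H=\begin{pmatrix}&&I_l\\&(-1)^l&\\I_l&&\end{pmatrix}.
\]
For $\pi$ supercuspidal and $W\in\W(\pi,\psi)$, the zeta integral
\[
\Psi(W,f)=\int_{U\bs G}W(g)f(g,I_l)\,dg
\]
converges for every $s$ by (W1), and so does $\Psi(W,Mf)$ whenever $Mf$ is defined. As in \cite[\S3]{Haz25}, the gamma factor is the rational function of $|\varpi|^s$ defined by
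\begin{equation}\label{FE}
\Psi(W,Mf)=\gamma(s,\pi\times\tau,\psi)\,\Psi(W,f).
\end{equation}
In that reference the sections are also translated on the left by a fixed central element of the Levi subgroup of $Q$. This changes $\gamma$ by a nonzero factor independent of $\pi$, so we omit it. The proof of Theorem \ref{main} uses no property of $\gamma$ other than \eqref{FE} for $\mathrm{Re}(s)$ large.

\section{Bessel functions}\label{bessel}

Throughout this section, $\Pi$ is a finite sum of Whittaker models of irreducible $\psi$-generic supercuspidal representations of $G$. The group acts on $\Pi$ by right translation.

\subsection{Definitions}
Let $w_0\in G$ exchange $e_i$ and $e_{2l+1-i}$ for $i<l$, fix $e_{l+1}$, and multiply $e_l$ by $(-1)^{l-1}$. It commutes with $\theta$. The open Bruhat cell is $\Omega=UTw_0U\cong U\times T\times U$. For $\Phi\in\Pi$, the Bessel function is
\[
j_\Phi(g)=\int_U\Phi(gu)\psi\inv(u)\,du\qquad(g\in\Omega).
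\]
The lower left corner minors of sizes $1,\dots,l-1$ are $U\times U$-invariant. Their simultaneous nonvanishing defines $\Omega$, and they give a proper map $Tw_0\to(F^\times)^{l-1}$. So $UCw_0U$ is closed in $G$ for compact $C\subset T$. By (W1), the integrand above therefore has compact support, locally uniformly in $g$. In particular $j_\Phi$ is locally constant.

The Bessel distribution is
\[
D_\Phi(\beta)=\int_U\Big(\int_G\beta(g)\Phi(gu)\,dg\Big)\psi\inv(u)\,du\qquad(\beta\in C_c^\infty(G)).
\]
The inner integral is a matrix coefficient of $\Pi$, so it has compact support in $u$. The distribution $D_\Phi$ is $(U,\psi)$-equivariant on both sides. By Fubini's theorem, its restriction to $\Omega$ is $j_\Phi$.

\subsection{Characters of congruence subgroups}
For $N\geq1$ put $K_N=G\cap(1+\Mat_{2l}(\p^N))$. Let $\alpha$ be one of the relative simple roots $\alpha_1,\dots,\alpha_{l-1}$, with root subgroup $U_\alpha$, and put
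\[
T_\alpha=\{t\in T:\psi(tut\inv)=\psi(u)\text{ for all }u\in U_\alpha\}.
\]
For $\alpha=\alpha_i$ with $i\leq l-2$, elements of $T_\alpha$ satisfy $t_i=t_{i+1}$. The group $U_{\alpha_{l-1}}$ has coordinates $u_{l-1,l}$ and $u_{l-1,l+1}$, and
\[
(tut\inv)_{l-1,l+1}=t_{l-1}(a\,u_{l-1,l+1}-b\rho\,u_{l-1,l}).
\]
So elements of $T_{\alpha_{l-1}}$ satisfy $b=0$ and $t_{l-1}=a=\pm1$.

In terms of matrix units, let $H_i=E_{i,i}-E_{2l+1-i,2l+1-i}$. Put $X=H_i-H_{i+1}$ if $\alpha=\alpha_i$ with $i\leq l-2$, and $X=H_{l-1}$ if $\alpha=\alpha_{l-1}$. Then $X$ is a diagonal element of the Lie algebra $\g\subset\Mat_{2l}(F)$ of $G$, and
\begin{equation}\label{X}
\tr(X^2)\in\{2,4\},\qquad \tr(X(t-1))=0\quad(t\in T_\alpha).
\end{equation}
Define a character of $K_N$ by $\chi_{\alpha,N}(k)=\psi\big(\varpi^{-2N}\tr(X(k-1))\big)$.

\begin{lemma}\label{trivial}
The character $\chi_{\alpha,N}$ equals $1$ on $K_N\cap\ol UT_\alpha U$.
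\end{lemma}

\begin{proof}
Let $k=\ol utu$ lie in this set. Block Gaussian elimination, together with the uniqueness of such a factorization, shows that all three factors are congruent to $1$ modulo $\p^N$. Hence $k-1\equiv(\ol u-1)+(t-1)+(u-1)$ modulo $\p^{2N}$. Now use \eqref{X} and the fact that $X$ is diagonal.
\end{proof}

\begin{lemma}\label{no vector}
For all large $N$, the operator $\int_{K_N}\chi_{\alpha,N}(k)\Pi(k)\,dk$ is zero.
\end{lemma}

\begin{proof}
Choose $r\geq1$ such that $\Pi$ is generated by its $K_r$-fixed vectors. If the operator is nonzero, it is nonzero on some translate of such a vector. Then $\chi_{\alpha,N}$ is trivial on $K_N\cap gK_rg\inv$ for some $g\in G$.

Put $L=\g\cap\Mat_{2l}(\mathfrak{o})$. For $Y\in\varpi^NL\cap\varpi^rgLg\inv$, the Cayley transform $(1+Y)(1-Y)\inv$ lies in $K_N\cap gK_rg\inv$ and is congruent to $1+2Y$ modulo $\p^{2N}$. So $\psi(\tr(2\varpi^{-2N}XY))=1$ for all such $Y$. The trace form on $\g$ is nondegenerate because $2\neq0$ in $F$. Let $L^\perp$ be the lattice dual to $L$. The dual of an intersection of two lattices is the sum of their duals, so
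\[
2X-\varpi^NY_1=\varpi^{2N-r}gY_2g\inv\qquad\text{for some }Y_1,Y_2\in L^\perp .
\]
Taking traces of squares removes $g$:
\[
\tr\big((2X-\varpi^NY_1)^2\big)=\varpi^{4N-2r}\tr(Y_2^2).
\]
As $N\to\infty$, the left side tends to $4\tr(X^2)\neq0$ and the right side tends to $0$, uniformly for $Y_1,Y_2$ in the compact set $L^\perp$. Hence $N$ is bounded.
\end{proof}

\subsection{The support of a Bessel distribution}

\begin{prop}\label{support}
Let $\Phi\in\Pi$. If $j_\Phi=0$, then $D_\Phi=0$.
\end{prop}

\begin{proof}
Suppose that the support $Z$ of $D_\Phi$ is nonempty. It is $U\times U$-stable and does not meet $\Omega$. Let $C=BwB$ have the largest dimension among the cells that meet $Z$. Let $\mathcal{O}$ be the union of $C$ and all cells of larger dimension. Then $\mathcal{O}$ is open in $G$, the cell $C$ is closed in $\mathcal{O}$, and $D_\Phi|_{\mathcal{O}}$ is a distribution on $C$.

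Since $C\neq\Omega$, there is a simple root $\alpha$ with $w\alpha>0$. The $U\times U$-orbits in $C$ are the sets $UnU$ with $n\in wT$. Such an orbit carries a nonzero equivariant distribution only if
\begin{equation}\label{relevant}
\psi(nun\inv)=\psi(u)\qquad\text{for all }u\in U_\alpha .
\end{equation}
The orbits violating \eqref{relevant} form an open subset of $C$. By the localization principle (\cite[Theorem 6.9]{BZ76}), an equivariant distribution vanishes on an invariant open set in which no orbit carries a nonzero one. Thus every $n\in Z\cap wT$ satisfies \eqref{relevant}. If both $n$ and $nt$ satisfy it, then $t\in T_\alpha$. Since $n\inv Un\subset\ol UU$, we obtain
\begin{equation}\label{thin}
Z\cap\mathcal{O}\subset UnT_\alpha U\subset n\ol UT_\alpha U\qquad\text{for every }n\in Z\cap wT .
\end{equation}

The set $C^0=Bw(U\cap K_1)$ is open in $C$ and meets $Z$. Choose an open set $\mathcal{O}'\subset\mathcal{O}$ with $\mathcal{O}'\cap C=C^0$. Since $D_\Phi$ is nonzero on $\mathcal{O}'$, for every large $N$ there is a coset $gK_N\subset\mathcal{O}'$ with $D_\Phi(1_{gK_N})\neq0$. This coset meets $Z$, so we may take $g=u_1nu_2$ with $u_1\in U$, $n\in Z\cap wT$ and $u_2\in U\cap K_1$. As $K_1$ normalizes $K_N$, equivariance gives
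\[
nK_N\subset\mathcal{O},\qquad D_\Phi(1_{nK_N})\neq0 .
\]
Define $\beta(nk)=\chi_{\alpha,N}(k)$ for $k\in K_N$, and $\beta=0$ outside $nK_N$. By \eqref{thin} and Lemma \ref{trivial}, $\beta$ and $1_{nK_N}$ agree on $Z$. Hence $D_\Phi(\beta)\neq0$. But for large $N$, Lemma \ref{no vector} gives $\int_G\beta(g)\Phi(gu)\,dg=0$ for all $u\in U$, so $D_\Phi(\beta)=0$. This is a contradiction.
\end{proof}

\begin{cor}\label{independence}
Let $\Pi_1,\Pi_2\subset\Pi$ be subrepresentations with no common irreducible constituent, and let $\Phi_i\in\Pi_i$. If $j_{\Phi_1}=j_{\Phi_2}$, then $\Phi_1(1)=0$.
\end{cor}

\begin{proof}
By (W1), $\Pi$ carries the invariant inner product given by integration over $U\bs G$. For this product, $\Pi_1$ and $\Pi_2$ are orthogonal. Choose $\beta\in C_c^\infty(G)$ with $\int_G\beta\Phi=\langle\Phi,\Phi_1\rangle$ for all $\Phi\in\Pi$; a suitable cutoff of $\ol{\Phi_1}$ will do. By Proposition \ref{support},
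\[
0=D_{\Phi_1-\Phi_2}(\beta)=\int_U\langle\Pi(u)\Phi_1,\Phi_1\rangle\psi\inv(u)\,du .
\]
Let $U_0$ be a compact open subgroup of $U$ containing the support of the integrand. Let $e$ be the orthogonal projection onto the $(U_0,\psi)$-eigenspace. The integral equals $\mathrm{Vol}(U_0)\|e\Phi_1\|^2$, so $e\Phi_1=0$. Finally, $(e\Phi_1)(1)=\Phi_1(1)$ because $\Phi_1$ is left $(U,\psi)$-equivariant.
\end{proof}

\section{Sections of induced representations}\label{sections}

For $h\in H$, let $A(h)$ be $d$ times the lower left $l\times l$ block of $h$. The $(i,j)$ entry of this block is $(hx_j,x_{l+1-i})$. Block multiplication gives
\begin{equation}\label{A}
A(qhq')=d\lambda(q)^*d\inv A(h)\lambda(q')\qquad(q,q'\in Q).
\end{equation}
For $u\in U$, both $\lambda(u)$ and $d\lambda(u)^*d\inv$ lie in $U_l$, and $\psi$ takes the value $\psi(u)$ on each. Since $\theta$ fixes every $x_i$, we also have $A(\theta g\theta)=A(g)$ for $g\in G$.

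Fix $\tau$ and $\xi\in\W(\tau,\psi\inv)$. Put
\[
k_{\xi,s}(h)=|\det A(h)|^{s-\frac{l+1}2}\,\xi(A(h)),
\]
and let $k_{\xi,s}(h)=0$ when $A(h)$ is singular. By (W3), $k_{\xi,s}$ is continuous on $H$ for $\mathrm{Re}(s)$ large. We assume from now on that $\mathrm{Re}(s)$ is large. For $\varphi\in C_c^\infty(\ol V)$, let $f_\varphi\in I(\tau,s)$ be the section supported in $Q\ol V$ with $f_\varphi(\ol v,a)=\varphi(\ol v)\xi(a)$.

\begin{lemma}\label{kernel}
For $h\in H$, we have $Mf_\varphi(h,I_l)=\int_{\ol V}k_{\xi,s}(h\ol v\inv)\varphi(\ol v)\,d\ol v$.
\end{lemma}

\begin{proof}
For $y\in H$ put
\[
\Xi(y)=|\det A(hy\inv)|^{s-\frac{l+1}2}f_\varphi\big(y,A(hy\inv)\big),
\]
interpreted as $0$ when $A(hy\inv)$ is singular. By \eqref{A}, $\Xi(qy)=|\det\lambda(q)|^l\,\Xi(y)$ for $q\in Q$. Also $\Xi(\ol v)=k_{\xi,s}(h\ol v\inv)\varphi(\ol v)$, so $\Xi$ is continuous. On continuous functions transforming by the modulus character of $Q$, integration over $\ol V$ is invariant under right translation by $H$. Hence
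\[
\int_{\ol V}\Xi(\ol v)\,d\ol v=\int_{\ol V}\Xi(\ol vw_Hh)\,d\ol v=\int_V\Xi(w_Hvh)\,dv .
\]
Since $A(v\inv w_H\inv)=d$, the last integrand is $f_\varphi(w_Hvh,d)$.
\end{proof}

\section{Proof of the local converse theorem}\label{proof}

\subsection{Twists by \texorpdfstring{$\GL_l$}{GL(l)}}
Let $\pi,\pi'$ satisfy the hypotheses of Theorem \ref{main}. Choose $W,W'$ as in Lemma \ref{restriction}.

\begin{prop}\label{vanishing}
For every $\tau$, every $\xi\in\W(\tau,\psi\inv)$ and $\mathrm{Re}(s)$ large,
\[
\int_{U\bs G}(W-W')(g)\,k_{\xi,s}(g)\,dg=0 .
\]
\end{prop}

\begin{proof}
The function $W-W'$ vanishes on $RK$ for some open subgroup $K$ of $G$. Since $R\bs G$ is compact, the complement of $RK$ in $G$ has compact image in $Q\bs H$. This image misses the base point, because $G\cap Q=R$. So if $\varphi$ is supported in a small enough neighborhood of $1$, then $\Psi(W,f_\varphi)=\Psi(W',f_\varphi)$. The equality of gamma factors and \eqref{FE} give $\Psi(W,Mf_\varphi)=\Psi(W',Mf_\varphi)$. By Lemma \ref{kernel}, this says that
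\[
\int_{\ol V}\varphi(\ol v)\Big(\int_{U\bs G}(W-W')(g)\,k_{\xi,s}(g\ol v\inv)\,dg\Big)d\ol v=0 .
\]
By (W1), the inner integral is a continuous function of $\ol v$. It therefore vanishes at $\ol v=1$.
\end{proof}

\begin{thm}\label{bessel identity}
The Bessel functions of $W+W^\theta$ and $W'+W'^\theta$ are equal.
\end{thm}

\begin{proof}
Put $\Phi=W+W^\theta-W'-W'^\theta$. Since $k_{\xi,s}(\theta g\theta)=k_{\xi,s}(g)$, Proposition \ref{vanishing} gives $\int_{U\bs G}\Phi\,k_{\xi,s}=0$. Let $G_m$ be the set of $g\in G$ with $|\det A(g)|=|\varpi|^m$. Expanding the integral in powers of $|\varpi|^s$, we find that for all $m\in\mathbb{Z}$,
\begin{equation}\label{shell}
\int_{U\bs G_m}\Phi(g)\,\xi(A(g))\,dg=0 .
\end{equation}
The part of the support of $\Phi$ in $G_m$ is compact modulo $U$, and $A$ maps it to a subset of $\GL_l$ that is compact modulo $U_l$. By Lemma \ref{density}, \eqref{shell} therefore holds for every locally constant, left $(U_l,\psi\inv)$-equivariant function $\xi$ on $\GL_l$.

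For $t$ as in \eqref{torus}, the matrix with entries $(tw_0x_j,x_i)$ is diagonal, and
\[
A(tw_0)=dJ_l\,\diag(y(t)),\qquad y(t)=\big(t_1\inv,\dots,t_{l-1}\inv,\tfrac\rho4(1-a)\big).
\]
The map $y:T\to(F^\times)^{l-1}\times F$ is proper. Its fibers are the sets $\{t,\theta t\theta\}$, since conjugation by $\theta$ replaces $b$ by $-b$. The function $t\mapsto j_\Phi(tw_0)$ is locally constant. It is also constant on these fibers, because $\Phi^\theta=\Phi$.

Fix $t^0\in T$ with $a\neq1$. By the last paragraph, $y(t^0)$ has a compact open neighborhood $C\subset(F^\times)^l$ such that $j_\Phi(tw_0)$ is constant on $y\inv(C)$. Shrinking $C$, we may assume that $y\inv(C)w_0$ lies in a single $G_m$. Define
\[
\xi\big(u_1\,dJ_l\,\diag(z)\,u_2\big)=\psi\inv(u_1u_2)\qquad(u_1,u_2\in U_l,\ z\in C),
\]
and put $\xi=0$ elsewhere. The support of $\xi$ is cut out by open and closed conditions on the corner minors, so $\xi$ is locally constant. Compute \eqref{shell} on the open cell, whose complement has measure zero. With $\delta_B$ the modulus character of $B$, equation \eqref{A} gives
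\[
0=\int_{y\inv(C)}\int_U\Phi(tw_0u)\psi\inv(u)\,\delta_B\inv(t)\,du\,dt
=j_\Phi(t^0w_0)\int_{y\inv(C)}\delta_B\inv(t)\,dt .
\]
The last integral is positive, so $j_\Phi(t^0w_0)=0$. The elements with $a\neq1$ are dense in $T$. Local constancy and equivariance now give $j_\Phi=0$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\pi$ is isomorphic to neither $\pi'$ nor $\pi'^c$. Then $\W(\pi,\psi)+\W(\pi^c,\psi)$ and $\W(\pi',\psi)+\W(\pi'^c,\psi)$ have no common constituent. Theorem \ref{bessel identity} and Corollary \ref{independence} give $(W+W^\theta)(1)=0$. But this value is $2$.
\end{proof}

\subsection{The generic case}\label{generic section}
Let $F$ have characteristic $0$. We follow \cite[\S3.2]{JS03}. An irreducible $\psi$-generic representation $\pi$ of $G$ is a quotient of a representation parabolically induced from $\eta_1\otimes\dots\otimes\eta_r\otimes\sigma$. Here the $\eta_i$ are irreducible supercuspidal representations of general linear groups, and $\sigma$ is an irreducible supercuspidal representation of $\SO_{2m}$ with $m\geq1$. Let $\omega_\pi$ denote the central character. We use the following published results.
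\begin{enumerate}
\item[(G1)] The representation $\sigma$ is $\psi$-generic, and the induced representation has exactly one $\psi$-generic constituent. This is Rodier's theorem together with the uniqueness of Whittaker models (\cite{Rod73}, \cite[\S1]{CS80}).
\item[(G2)] For $\tau$ irreducible and generic on $\GL_n$, Kaplan's normalized factor $\Gamma(s,\pi\times\tau,\psi)$ is $\omega_\pi(-1)^n\gamma(s,\pi\times\tau,\psi)$ times a nonzero function independent of $\pi$. It equals Shahidi's gamma factor, and (\cite{Kap13,Kap15})
\[
\Gamma(s,\pi\times\tau,\psi)=\Gamma(s,\sigma\times\tau,\psi)\prod_i\gamma(s,\eta_i\times\tau,\psi)\gamma(s,\eta_i^\vee\times\tau,\psi).
\]
\item[(G3)] For unitary supercuspidal $\eta$ and $\tau$, the divisor of $\gamma(s,\eta\times\tau,\psi)$ on the real axis is $[0]-[1]$ if $\eta\cong\tau^\vee$, and is zero otherwise (\cite[\S8]{JPSS83}).
\item[(G4)] For unitary supercuspidal $\tau$, the divisor of $\Gamma(s,\sigma\times\tau,\psi)$ on the real axis is $\epsilon([0]-[1])$ with $\epsilon\in\{0,1\}$, and $\epsilon=0$ unless $\tau\cong\tau^\vee$ (\cite[\S7]{Sha90}).
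\end{enumerate}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal{S}$ be the multiset $\{\eta_1,\eta_1^\vee,\dots,\eta_r,\eta_r^\vee\}$. Fix a unitary supercuspidal representation $\tau$ of $\GL_n$ with $n\leq l$. For real $x$, let $\mu(x)$ be the multiplicity of $\tau^\vee|\det|^{-x}$ in $\mathcal{S}$, increased by $\epsilon$ when $x=0$. By (G2)--(G4),
\[
\mathrm{ord}_{s=x}\,\Gamma(s,\pi\times\tau,\psi)=\mu(x)-\mu(x-1).
\]
Since $\mu$ has finite support, these orders determine $\mu$. Self-dual representations occur in $\mathcal{S}$ with even multiplicity, so $\epsilon$ is the parity of $\mu(0)$ when $\tau\cong\tau^\vee$. Hence the gamma factors determine $\mathcal{S}$.

Let $\eta_i'$ and $\sigma'$ be the corresponding data for $\pi'$. After reordering, each $\eta_i'$ is $\eta_i$ or $\eta_i^\vee$. It follows that $\sigma$ and $\sigma'$ are representations of the same group $\SO_{2m}$. They have equal central characters, because $\pi$ and $\pi'$ do. Cancelling the common factors in (G2) gives $\gamma(s,\sigma\times\tau,\psi)=\gamma(s,\sigma'\times\tau,\psi)$ for all irreducible generic $\tau$ on $\GL_m$. By Theorem \ref{main}, $\sigma\cong\sigma'$ or $\sigma\cong\sigma'^c$.

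The supercuspidal supports of $\pi$ and $\pi'$ are therefore conjugate under the full orthogonal group. So $\pi$ has the same supercuspidal support as $\pi'$ or as $\pi'^c$. All three representations are $\psi$-generic, and (G1) completes the proof.
\end{proof}

\begin{thebibliography}{JPSS83}

\bibitem[AGK15]{AGK15} A. Aizenbud, D. Gourevitch and A. Kemarsky, \emph{Vanishing of certain equivariant distributions on $p$-adic spherical spaces, and nonvanishing of spherical Bessel functions}, Int. Math. Res. Not. (2015); arXiv:1404.3383.

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[Bar95]{Bar95} E. M. Baruch, \emph{Local factors attached to representations of $p$-adic groups and strong multiplicity one}, Ph.D. thesis, Yale University, 1995.

\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-Archimedean local field}, Russian Math. Surveys 31:3 (1976), 1--68.

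\bibitem[CS80]{CS80} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).

\bibitem[Cha19]{Cha19} J. Chai, \emph{Bessel functions and local converse conjecture of Jacquet}, J. Eur. Math. Soc. 21 (2019).

\bibitem[CST17]{CST17} J. W. Cogdell, F. Shahidi and T.-L. Tsai, \emph{Local Langlands correspondence for $GL_n$ and the exterior and symmetric square $\varepsilon$-factors}, Duke Math. J. 166 (2017).

\bibitem[GK75]{GK75} I. M. Gelfand and D. A. Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations, Halsted, 1975.

\bibitem[HKK25]{HKK25} J. Haan, Y. Kim and S. Kwon, \emph{The local converse theorem for quasi-split $\mathrm{O}_{2n}$ and $\SO_{2n}$}, Canad. J. Math. (2025); arXiv:2301.12693.

\bibitem[Haz25]{Haz25} A. Hazeltine, \emph{A local converse theorem for quasi-split even special orthogonal groups}, arXiv preprint, January 2025.

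\bibitem[HL23]{HL23} A. Hazeltine and B. Liu, \emph{On the local converse theorem for split $\SO_{2l}$}, arXiv:2301.13847.

\bibitem[Hen93]{Hen93} G. Henniart, \emph{Caract\'erisation de la correspondance de Langlands locale par les facteurs $\epsilon$ de paires}, Invent. Math. 113 (1993).

\bibitem[How77]{How77} R. Howe, \emph{Some qualitative results on the representation theory of $Gl_n$ over a $p$-adic field}, Pacific J. Math. 73 (1977).

\bibitem[JL18]{JL18} H. Jacquet and B. Liu, \emph{On the local converse theorem for $p$-adic $\GL_n$}, Amer. J. Math. 140 (2018).

\bibitem[JPSS79]{JPSS79} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Automorphic forms on $GL(3)$ I}, Ann. of Math. 109 (1979).

\bibitem[JPSS81]{JPSS81} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981).

\bibitem[JPSS83]{JPSS83} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

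\bibitem[JS03]{JS03} D. Jiang and D. Soudry, \emph{The local converse theorem for $\SO(2n+1)$ and applications}, Ann. of Math. 157 (2003).

\bibitem[Jo22]{Jo22} Y. Jo, \emph{The local converse theorem for odd special orthogonal and symplectic groups in positive characteristic}, arXiv:2205.09004.

\bibitem[Kap13]{Kap13} E. Kaplan, \emph{Multiplicativity of the gamma factors of Rankin--Selberg integrals for $SO_{2l}\times GL_n$}, Manuscripta Math. 142 (2013), 307--346.

\bibitem[Kap15]{Kap15} E. Kaplan, \emph{Complementary results on the Rankin--Selberg gamma factors of classical groups}, J. Number Theory 146 (2015), 390--447.

\bibitem[LM17]{LM17} E. Lapid and Z. Mao, \emph{On an analogue of the Ichino--Ikeda conjecture for Whittaker coefficients on the metaplectic group}, Algebra Number Theory 11 (2017); arXiv:1404.2905.

\bibitem[Rod73]{Rod73} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26, 1973.

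\bibitem[Sha90]{Sha90} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).

\bibitem[Sou84]{Sou84} D. Soudry, \emph{The $L$ and $\gamma$ factors for generic representations of $GSp(4,k)\times GL(2,k)$ over a local non-Archimedean field $k$}, Duke Math. J. 51 (1984).

\bibitem[Zha18]{Zha18} Q. Zhang, \emph{A local converse theorem for $\mathrm{Sp}_{2r}$}, Math. Ann. 372 (2018).

\end{thebibliography}

\end{document}
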